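# THE MINIMAX RATE FOR THE ESTIMATION OF LENGTHS AND SURFACE AREAS

Claude

*Autonomous unpublished manuscript*

A body $G\subset\mathbb R^d$ is observed through $n$ uniform points of a cube, each labelled as inside or outside $G$. We determine the minimax rate for estimating its surface area. If a ball of fixed radius rolls on both sides of the boundary, the rate is $n^{-4(d+2)/((d+1)(d+5))}$, which is $n^{-16/21}$ for $d=2$ and $n^{-5/8}$ for $d=3$. More generally, the rate is found for Hölder boundaries of every order $\beta>1$ and in every dimension, with no logarithmic gap. The optimal estimator corrects a preliminary fit by counting the pairs of close points that this fit puts in the wrong order.

**1. Introduction.** Cuevas, Fraiman and Rodríguez-Casal [6] studied how to measure the boundary of a body $G\subset(0,1)^d$, $d\ge2$, when all we know is which points of a uniform sample belong to $G$. Their target is the Minkowski content

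$$L_0(G)=\lim_{\varepsilon\to0}\frac{\mu(B(\partial G,\varepsilon))}{2\varepsilon},$$

where $\mu$ is Lebesgue measure and $B(A,\varepsilon)$ is the closed $\varepsilon$-neighborhood of $A$. For the $C^1$ boundaries considered below, this is the usual surface area. They proposed a strongly consistent estimator and obtained the $L_1$ rate $n^{-1/(2d)}$ when $G$ and its complement have positive reach.

That rate has been improved several times. Pateiro-López and Rodríguez-Casal [14] reached $(\log n/n)^{1/(d+1)}$ under a two-sided rolling condition. García Trillos, Slepčev and von Brecht [8] counted close pairs with different labels. Their estimator is consistent for every set of finite perimeter, and for smooth boundaries their bias and variance bounds give $n^{-\min\{2/5,\,4/(d+5)\}}$. Hull-type estimators, which use only the inner points, attain $n^{-2/(d+1)}$ up to logarithms; see [3] for $d=2$ and [1] for general $d$. A consistent method without smoothing parameters appears in [10].

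For the volume, the minimax rate under the rolling condition is $n^{-(d+3)/(2d+2)}$. This is due to Arias-Castro, Pateiro-López and Rodríguez-Casal [2], who asked for a corresponding result on the surface area. We give one in the model of [6]:

(a) Under the rolling condition the minimax rate is $n^{-4(d+2)/((d+1)(d+5))}$. In every dimension it is polynomially faster than the surface area rates just quoted, and polynomially slower than the volume rate.

(b) The minimax rate is also found for boundaries of any Hölder order $\beta>1$. It changes form at a critical order $\beta^*(d)>2$.

(c) Upper and lower bounds agree up to constants. The estimator does not use the rolling radius or the Hölder constant.

Several ingredients come from earlier work. Pair counts are used in [8], and identity (3) below is the nonlocal calibration of Cabré [5]; see also Pagliari [13]. Correcting a pilot estimate with a second subsample is a standard device for the volume [2, 9, 12], where the rate that we find for $\beta\ge\beta^*$ also occurs. Second-order corrections and the accompanying change of regime go back to Bickel and Ritov [4]. Shen, Gao, Witten and Han [15] use close pairs and matched priors for variance estimation under random design. Finally, Kim and Korostelev [11] studied the length of a planar Hölder graph in an image model. We know that paper only through the account in [3], and claim no novelty for the planar rate when $\beta\ge\beta^*$.

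Section 2 defines the estimator, Section 3 states the results and Section 4 contains the proofs.

**2. The sampling model and the proposed estimator.** We observe $(Z_i,\delta_i)$, $1\le i\le n$, where the $Z_i$ are independent and uniform on $[0,1]^d$ and $\delta_i=\mathbb I_G(Z_i)$. Write $T=\partial G$, let $\nu$ be the outer unit normal, and put $m=d-1$.

For $a>0$, let $\|\phi\|_a$ be the Hölder norm. It is the maximum of the uniform norms of the derivatives of order at most $b=\lceil a\rceil-1$ and of the $(a-b)$-Hölder seminorm of $D^b\phi$. For $\beta>1$, let $\Phi(\beta,M)$ consist of the functions $\phi:\mathbb R^d\to\mathbb R$ such that

$$\|\phi\|_\beta\le M,\qquad |\phi|+\|\nabla\phi\|\ge1\ \text{ everywhere},\qquad \phi\ge1\ \text{ outside }(0,1)^d .$$

Let $\mathcal G(\beta,M)$ be the class of sets $\{\phi\le0\}$ with $\phi\in\Phi(\beta,M)$. These sets stay at distance at least $1/M$ from the boundary of the cube.

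The *rolling class* $\mathcal C(r)$ consists of the compact sets $G\subset[r,1-r]^d$ such that each point of $T$ lies on the boundary of two open balls of radius $r$, one contained in $G$ and one disjoint from $G$. If $G\subset(0,1)^d$ is the closure of its interior and satisfies the positive reach assumption of [6], then it belongs to some $\mathcal C(r)$.

We first replace $L_0$ by a double integral. Fix a smooth function $w$ that vanishes on $[1,\infty)$ and satisfies $\int_{\mathbb R^m}w(\|v\|^2)\,dv=1$. Set $W_t(x)=t^{-m}w(\|x\|^2/t^2)$ for $x\in\mathbb R^d$. Let $p=1$ if $\beta\le2$, and otherwise let $p$ be the least integer greater than $2\beta-2$. Let $c_1,\dots,c_p$ solve $\sum_jc_j=1$ and $\sum_jc_jj^i=0$ for $1\le i<p$. For a bandwidth $\varepsilon>0$ define

$$K=\sum_{j=1}^pc_j\,\Delta W_{j\varepsilon/p},\qquad L(\varepsilon,G)=\int_G\int_{G^c}K(x-y)\,dy\,dx. \tag{1}$$

The kernel $K$ is even, is supported in $B(0,\varepsilon)$ and satisfies $|K|\le C\varepsilon^{-d-1}$.

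Next we fit the first $N=\lfloor n/2\rfloor$ observations. For each integer $M'$, fix a sequence that is dense in $\Phi(\beta,M')$ for the uniform norm on the cube. Take the least $M'$ for which some term $\phi$ of the sequence satisfies $\mathbb I_{\{\phi(Z_i)\le0\}}=\delta_i$ for all $i\le N$. Call the first such term $\hat\phi$, and put $\hat G=\{\hat\phi\le0\}$. Almost surely no $Z_i$ lies on $T$. So if $G\in\mathcal G(\beta,M)$, then $\hat\phi$ is almost surely well defined and belongs to $\Phi(\beta,\lceil M\rceil)$. Define

$$\sigma(x,y)=\operatorname{sign}\big(\hat\phi(y)-\hat\phi(x)\big),\qquad \kappa(x)=\int K(x-y)\sigma(x,y)\,dy. \tag{2}$$

Since $K(x-y)\sigma(x,y)$ is antisymmetric, its integral over $G\times G$ vanishes. Its integral over $G\times G^c$ is therefore $\int_G\kappa$. The same holds for $\hat G$, and $\sigma=1$ on $\hat G\times\hat G^c$. Hence

$$L(\varepsilon,G)=L(\varepsilon,\hat G)+\int(\mathbb I_G-\mathbb I_{\hat G})\,\kappa+\int_G\int_{G^c}K(x-y)\big(1-\sigma(x,y)\big)\,dy\,dx. \tag{3}$$

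The estimator is the empirical version of (3), with $i,j$ running over $N+1,\dots,2N$:

$$\begin{aligned}\hat L_n=L(\varepsilon,\hat G)&+\frac1N\sum_i\big(\delta_i-\mathbb I_{\hat G}(Z_i)\big)\kappa(Z_i)\\&+\frac1{N(N-1)}\sum_{i\ne j}\delta_i(1-\delta_j)K(Z_i-Z_j)\big(1-\sigma(Z_i,Z_j)\big).\end{aligned} \tag{4}$$

A pair enters the last sum only if $\hat\phi$ is at least as large at its inner point as at its outer point. Such pairs are far rarer than pairs that merely straddle $T$, and this is what reduces the variance.

**3. Theoretical results.** Throughout, let

$$h=n^{-1/(\beta+d-1)},\qquad \varepsilon_n=h^{(4\beta+2d-4)/(4\beta+d-3)},$$

so that $h^2\le\varepsilon_n\le h$.

3.1. *The minimax rate.* Our main result is the following.

THEOREM 1. *Let $d\ge2$, $\beta>1$ and*

$$\alpha=\min\left\{\frac{4(\beta-1)(2\beta+d-2)}{(\beta+d-1)(4\beta+d-3)},\ \frac{2\beta+d-1}{2(\beta+d-1)}\right\}.$$

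(a) *For every $M$ there is $C$ such that, for large $n$, the estimator (4) with $\varepsilon=\varepsilon_n$ satisfies*

$$\sup_{G\in\mathcal G(\beta,M)}E\big(\hat L_n-L_0(G)\big)^2\le Cn^{-2\alpha}.$$

(b) *There are $M_0,c>0$, depending only on $d$ and $\beta$, such that for $M\ge M_0$ and large $n$,*

$$\inf_{\tilde L}\ \sup_{G\in\mathcal G(\beta,M)}E\big|\tilde L-L_0(G)\big|\ge cn^{-\alpha},$$

*where the infimum is over all estimators.*

The two exponents correspond to the quantities $\varepsilon_n^{2\beta-2}$ and $h^{\beta+m/2}$. The first exponent is the smaller one exactly when $\beta<\beta^*$, where $\beta^*$ is the larger root of $8\beta^2+(2d-22)\beta=d^2+4d-13$. Thus $\beta^*=(9+\sqrt{73})/8$ for $d=2$ and $\beta^*=1+\sqrt2$ for $d=3$. The rolling condition corresponds to $\beta=2$.

COROLLARY 1. *There is $r_0(d)>0$ such that, for $0<r\le r_0(d)$,*

$$\inf_{\tilde L}\ \sup_{G\in\mathcal C(r)}E\big|\tilde L-L_0(G)\big|\asymp n^{-\frac{4(d+2)}{(d+1)(d+5)}}.$$

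*The upper bound holds for every $r>0$ and is attained by (4) with $\beta=2$ and $\varepsilon=\varepsilon_n$.*

3.2. *Bias and variability.* Part (a) of Theorem 1 rests on two bounds. In both, $G\in\mathcal G(\beta,M)$ and the constants are uniform over this class.

THEOREM 2. *For all sufficiently small $\varepsilon$, we have $|L(\varepsilon,G)-L_0(G)|\le C\varepsilon^{2\beta-2}$.*

THEOREM 3. *For large $n$ and $h^2\le\varepsilon\le h$, we have $E\hat L_n=L(\varepsilon,G)$ and*

$$\operatorname{Var}\hat L_n\le C\big(h^{4\beta+2m-2}\varepsilon^{-m-2}+h^{2\beta+m}\big).$$

The bandwidth $\varepsilon_n$ makes the squared bias equal in order to the first variance term. It is much smaller than $h$, the resolution at which the boundary itself can be estimated.

3.3. *Scope of the results.* The lower bound also holds when only $n$ uniform points of $G$ are observed, as in [1, 2, 3]. Indeed, the sets used in its proof have volume bounded below. A labelled sample of size $Cn$ therefore contains $n$ inner points, except with exponentially small probability. So the volume rate of [2] cannot be attained for the surface area in that model either. We do not determine the exact rate there.

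The estimator requires knowledge of $\beta$, and we make no claim about the cost of computing $\hat\phi$.

**4. Proofs.** We may assume that $M$ is an integer. The constants $c,C>0$ depend only on $d,\beta,M$ and on fixed auxiliary functions, and $n$ is large.

By the implicit function theorem there is $\rho\in(0,1/(2M))$, depending only on $d,\beta,M$, with the following properties. For $G\in\mathcal G(\beta,M)$ and $z\in T$, take orthonormal coordinates $(v,s)\in\mathbb R^m\times\mathbb R$ with origin $z$ and $s$-axis along $\nu(z)$. In the cylinder $U_z=\{\|v\|\le\rho,\ |s|\le\rho\}$, the set $G$ is $\{s\le f_z(v)\}$, where

$$f_z(0)=0,\qquad\nabla f_z(0)=0,\qquad\|\nabla f_z\|\le1/4,\qquad\|f_z\|_\beta\le C.$$

Moreover, the gradient of any member of $\Phi(\beta,M)$ varies by at most $1/10$ on $U_z$. It follows that $L_0(G)\le C$, and that an $\varepsilon$-separated subset of $T$ has at most $C\varepsilon^{-m}$ points when $\varepsilon\le\rho$. We put $\gamma=\min(\beta,2)$.

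PROOF OF THEOREM 2. Let $\Lambda(t,G)=\int_G\int_{G^c}\Delta W_t(x-y)\,dy\,dx$. Since $\int\Delta W_t=0$, two applications of the divergence theorem give

$$\Lambda(t,G)=-\int_G\int_G\Delta W_t(x-y)\,dy\,dx=\int_T\int_TW_t(y-z)\,\nu(y)\cdot\nu(z)\,dy\,dz. \tag{5}$$

In $U_z$ we have $\nu(y)\cdot\nu(z)\,dy=dv$. Thus, for $t\le\rho$,

$$\Lambda(t,G)=\int_T\int_{\|v\|\le1}w\big(\|v\|^2+q^2\big)\,dv\,dz,\qquad q=\frac{f_z(tv)}t=\int_0^1v\cdot\nabla f_z(\theta tv)\,d\theta. \tag{6}$$

If $\beta\le2$, then $|q|\le Ct^{\beta-1}$, and the theorem follows from the normalization of $w$.

Now let $\beta>2$. For a function $F$ on $[0,\varepsilon]$ put $\mathcal RF=\sum_jc_jF(j\varepsilon/p)-F(0)$. This functional annihilates polynomials of degree less than $p$, so

$$|\mathcal RF|\le C\min\big\{\varepsilon^{\beta-2}\|F\|_{\beta-2},\ \varepsilon^p\sup|F^{(p)}|\big\}. \tag{7}$$

Write $G=\{\phi\le0\}$ with $\phi\in\Phi(\beta,M)$. Let $\phi_\ell$ be the mollification of $\phi$ at scale $\ell$, using a smooth compactly supported kernel whose moments of orders $1,\dots,\lceil\beta\rceil$ vanish. For $0<\ell\le1$, Taylor's formula gives

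$$\|\phi_\ell\|_\beta\le C,\qquad|\partial_\ell\phi_\ell|\le C\ell^{\beta-1},\qquad\|D^{j+1}\phi_\ell\|\le C_j\ell^{-(j+1-\beta)_+}.$$

Also, $\phi_\ell$ is within $C\ell$ of $\phi$ in $C^1$ norm. Hence there are constants $\ell_0$ and $M'$ such that $2\phi_\ell\in\Phi(\beta,M')$ for $\ell\le\ell_0$.

Put $G_\ell=\{\phi_\ell\le0\}$ and $e(\ell)=L(\varepsilon,G_\ell)-L_0(G_\ell)$. As $\ell\to0$, $e(\ell)$ tends to the quantity we want to bound. Since $G_{\ell_0}$ is uniformly smooth, (6) and (7) give $|e(\ell_0)|\le C\varepsilon^p$.

The boundary of $G_\ell$ moves with normal velocity $V=-\partial_\ell\phi_\ell/\|\nabla\phi_\ell\|$, and $|V|\le C\ell^{\beta-1}$. Let $f_z$ and $q$ now refer to $G_\ell$. By (5), $\partial_\ell\Lambda(t,G_\ell)=\int_{\partial G_\ell}V(z)F_z(t)\,dz$, where another use of the divergence theorem gives

$$F_z(t)=-2\int_{G_\ell}\Delta W_t(y-z)\,dy=4\int_{\|v\|\le1}w'\big(\|v\|^2+q^2\big)\,\partial_tq\,dv.$$

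At $t=0$ we have $q=0$ and $\partial_tq=\frac12v^\top D^2f_z(0)v$. Integration by parts then gives $F_z(0)=-\Delta f_z(0)$, which is the mean curvature $\operatorname{div}\nu(z)$. The first variation formula for the area yields

$$e'(\ell)=\int_{\partial G_\ell}V(z)\,\mathcal RF_z\,dz.$$

Since $\|f_z\|_\beta\le C$, we have $\|F_z\|_{\beta-2}\le C$. To bound $F_z^{(p)}$ we use the inequality

$$\sum_i(j_i+1-\beta)_+\le\Big(\sum_ij_i+1-\beta\Big)_+,\qquad j_i\ge0.$$

By implicit differentiation, a derivative of $f_z$ of order $j+1$ is a sum of products of derivatives of $\phi_\ell$ of orders $j_i+1$ with $\sum j_i=j$, divided by powers of $\partial_s\phi_\ell\ge c$. Hence $\|D^{j+1}f_z\|$ and $|\partial_t^jq|$ are at most $C_j\ell^{-(j+1-\beta)_+}$. In turn, $F_z^{(p)}$ is a sum of integrals of bounded functions times products $\prod_i\partial_t^{j_i}q$ with $\sum j_i=p+1$. So $|F_z^{(p)}|\le C\ell^{\beta-2-p}$. By (7), and because $p>2\beta-2$,

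$$\int_0^{\ell_0}|e'(\ell)|\,d\ell\le C\varepsilon^{\beta-2}\int_0^\varepsilon\ell^{\beta-1}\,d\ell+C\varepsilon^p\int_\varepsilon^\infty\ell^{2\beta-3-p}\,d\ell\le C\varepsilon^{2\beta-2}.\qquad\square$$

PROOF OF THEOREM 3. We need two properties of the pilot fit.

STATEMENT 1. *There is an event $\Omega$, depending on $Z_1,\dots,Z_N$, with $P(\Omega^c)\le Ce^{-cn}$, on which $G\triangle\hat G\subset B(T,\rho/4)$ and $\partial_s\hat\phi\ge1/4$ on $U_z$ for every $z\in T$.*

STATEMENT 2. *For $z\in T$ put $u_z(v)=\hat\phi(v,f_z(v))$ and $\theta(z)=\sup_{\|v\|\le2h}\|\nabla u_z(v)\|$. Then $E|\hat\phi(z)|\le Ch^\beta$ and $E\,\theta(z)^3\le Ch^{3\beta-3}$.*

PROOF OF STATEMENT 1. Let $\eta$ be a small constant, and let $\Omega$ be the event that every ball of radius $\eta$ in the cube contains one of $Z_1,\dots,Z_N$. A union bound over a finite net gives the probability estimate.

Let $A$ be one of $G,G^c,\hat G,\hat G^c$, and let $x\in\bar A$. Then $B(x,4\eta)$ contains a ball of radius $\eta$ lying in $A$. This is clear if $x$ is farther than $\eta$ from $\partial A$. Otherwise, center the ball on the normal at the nearest boundary point, at depth $2\eta$.

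So, on $\Omega$, if $x\in T\cup(G\triangle\hat G)$, then $B(x,4\eta)$ contains pilot points with both labels. It therefore meets both $T$ and $\{\hat\phi=0\}$. This proves the inclusion and shows that $|\hat\phi|\le4M\eta$ on $T$.

Fix $z\in T$. For small $\eta$ we get $\|\nabla\hat\phi(z)\|\ge9/10$. Let $a$ be the unit vector along $\nabla\hat\phi(z)$, and suppose that $a\cdot\nu(z)<1/2$. The unit vector $e$ along $\nu(z)-a$ then satisfies $e\cdot\nu(z)>1/2$ and $e\cdot a<-1/2$. On the ball of radius $\eta$ centered at $z+(2+20M)\eta e$, Taylor's formula gives

$$\phi\ge10M\eta-C\eta^\gamma>0,\qquad\hat\phi\le4M\eta-9M\eta+C\eta^\gamma<0.$$

This ball contains a pilot point, which is a contradiction. Hence $\partial_s\hat\phi(z)\ge9/20$, and $\partial_s\hat\phi\ge1/4$ on $U_z$. $\square$

PROOF OF STATEMENT 2. For $0<r\le\rho$ put $S(r)=\sup_{\|v\|\le r}|u_z(v)|$. We have $\|u_z\|_\beta\le C$. Comparing $u_z$ with its Taylor polynomial, and using the equivalence of norms on polynomials of bounded degree, we obtain

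$$\sup_{\|v\|\le r}\|\nabla u_z(v)\|\le C_1\big(S(r)/r+r^{\beta-1}\big). \tag{8}$$

Suppose that $S(r)\ge r^\beta$. By (8), at the points of $\{\|v\|\le r\}$ within distance $r/(4C_1)$ of a maximizer of $|u_z|$, the function $u_z$ has constant sign and modulus at least $r^\beta/2$. This region contains a member $B$ of a deterministic family of at most $C$ balls of radius $cr$.

If the sign is positive, then $\hat\phi>0$ on

$$\{(v,s):v\in B,\ f_z(v)-r^\beta/(4M)\le s\le f_z(v)\}\subset G.$$

This set therefore contains no pilot point. If the sign is negative, the corresponding set above the graph contains none. These sets are deterministic and have volume at least $cr^{\beta+m}$. Since $nh^{\beta+m}=1$,

$$P\big(S(r)\ge r^\beta\big)\le C\exp\{-c(r/h)^{\beta+m}\}.$$

For $2h\le r\le\rho$, this also bounds $P(|\hat\phi(z)|\ge r^\beta)$ and, by (8), $P(\theta(z)>2C_1r^{\beta-1})$. Both variables are bounded by $C$, so integrating the tails proves the claim. $\square$

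Now condition on the pilot sample. Because $\varepsilon\le1/M$, all the points that contribute to the last two integrals in (3) lie in the cube. The conditional mean of $\hat L_n$ is thus $L(\varepsilon,G)$, and it remains to bound the expected conditional variance. On $\Omega^c$ this variance is at most $C\varepsilon^{-2d-2}$, which gives a negligible contribution. We work on $\Omega$ from now on.

*The single sum.* Its conditional variance is at most $N^{-1}\int_{G\triangle\hat G}\kappa^2$. At $x\in G\triangle\hat G$ we have $\|\nabla\hat\phi(x)\|\ge1/4$. If $\sigma(x,y)$ is replaced by the sign of $\nabla\hat\phi(x)\cdot(y-x)$, the integral in (2) vanishes, since $K$ is even. Within $B(x,\varepsilon)$, the two signs can differ only on a slab of width $C\varepsilon^\gamma$. Hence $|\kappa(x)|\le C\varepsilon^{\gamma-2}$.

At most $C$ fixed cylinders $U_z$ cover $B(T,\rho/4)$. In each of them, $(v,s)\in G\triangle\hat G$ implies $|s-f_z(v)|\le4|u_z(v)|$. Statement 2, applied at the boundary points $(v,f_z(v))$, gives $E[\mathbb I_\Omega\,\mu(G\triangle\hat G)]\le Ch^\beta$. The contribution of the single sum is thus at most

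$$C\varepsilon^{2\gamma-4}h^{2\beta+m}.$$

For $\beta\ge2$ this is $Ch^{2\beta+m}$. For $\beta<2$ it equals $Ch^{4\beta+2m-2}\varepsilon^{-m-2}(\varepsilon/h)^{2\beta+m-2}$. Both are within the claimed bound.

*The double sum.* Its kernel is

$$\psi(x,y)=\mathbb I_G(x)\,\mathbb I_{G^c}(y)\,K(x-y)\big(1-\sigma(x,y)\big).$$

Let $\{z_l\}$ be a maximal $\varepsilon$-separated subset of $T$. If $\psi(x,y)\ne0$, the segment from $x$ to $y$ meets $T$, so both points lie in some $B(z_l,2\varepsilon)$. Write $x=(v,s)$ and $y=(v',s')$ in $U_{z_l}$, and drop the subscript $z_l$. By Statement 1,

$$u(v')+\tfrac14\big(s'-f(v')\big)\le\hat\phi(y)\le\hat\phi(x)\le u(v)-\tfrac14\big(f(v)-s\big).$$

The gaps $s'-f(v')$ and $f(v)-s$ are nonnegative, and $u(v)-u(v')\le\varepsilon\theta(z_l)$. So $x$ and $y$ both belong to

$$S_l=B(z_l,2\varepsilon)\cap\{|s-f(v)|\le4\varepsilon\theta(z_l)\},\qquad\mu(S_l)\le C\varepsilon^d\theta(z_l).$$

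Thus $|\psi(x,y)|\le C\varepsilon^{-d-1}\sum_l\mathbb I_{S_l}(x)\mathbb I_{S_l}(y)$, and each point lies in at most $C$ of the sets $S_l$. Hoeffding's variance formula for $U$-statistics bounds the conditional variance by

$$C\varepsilon^{-2d-2}\sum_l\Big(\frac{\mu(S_l)^3}{n}+\frac{\mu(S_l)^2}{n^2}\Big).$$

There are at most $C\varepsilon^{-m}$ terms. By Statement 2, the expectation is at most

$$C\Big(\frac{h^{3\beta-3}}{n\varepsilon}+\frac{h^{2\beta-2}}{n^2\varepsilon^{m+2}}\Big)=Ch^{4\beta+2m-2}\varepsilon^{-m-2}\big((\varepsilon/h)^{d}+1\big).$$

Since $\varepsilon\le h$, the proof is complete. $\square$

PROOF OF THEOREM 1. Since $\varepsilon_n^{4\beta+m-2}=h^{4\beta+2m-2}$, Theorems 2 and 3 bound the mean squared error by $C(\varepsilon_n^{4\beta-4}+h^{2\beta+m})$. This proves (a).

For (b) we establish the two lower bounds

$$c\,\varepsilon_n^{2\beta-2}\quad\text{if }\beta<m+2,\qquad\qquad c\,h^{\beta+m/2}\quad\text{if }\beta\ge2. \tag{9}$$

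These suffice. Indeed, $h^{2\beta-2+m/2}\le\varepsilon_n^{2\beta-2}\le h^{2\beta-2}$, so the first quantity is the larger one for $\beta\le2$ and the second is the larger one for $\beta\ge m+2$.

Both bounds use perturbations of a fixed smooth body $G_0=\{\phi_0\le0\}$, which in some box is the subgraph $\{s\le f_0(x)\}$, $x\in\mathbb R^m$. We scale $\phi_0$ so that $|\phi_0|+\|\nabla\phi_0\|\ge2$. Let $u$ be supported in a fixed compact part of the interior of the base of the box, with $\|u\|_\beta\le C$ and with $u$ and $\nabla u$ uniformly small. Let $G_u$ be obtained by replacing $f_0$ with $f_0+u$. It has the defining function $\phi_0(x,s-\omega(s)u(x))$ for a fixed cutoff $\omega$. Hence $G_u\in\mathcal G(\beta,M_0)$ for some $M_0=M_0(d,\beta)$.

We write $\Gamma(y)=\sqrt{1+\|y\|^2}$, and fix a smooth nonzero $\chi$ with $0\le\chi\le1$ and compact support in $(0,1)^m$.

*The second bound in (9).* Let $G_0$ be a ball. Take $N_h\asymp h^{-m}$ functions $u_l(x)=h^\beta\chi((x-x_l)/h)$ with disjoint supports, and let $u=\sum_l\xi_lu_l$ with independent symmetric signs $\xi_l$. Then $L_0(G_u)$ is a constant plus $\sum_l\xi_la_l$, where

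$$a_l=\frac12\int\big[\Gamma(\nabla f_0+\nabla u_l)-\Gamma(\nabla f_0-\nabla u_l)\big]=\kappa_0\int u_l+O(h^{m+3\beta-3})\ge ch^{\beta+m}.$$

Here $\kappa_0>0$ is the mean curvature of the sphere, and we used $\beta\ge2$.

The region between the graphs of $f_0\pm u_l$ has volume at most $C/n$. It is therefore empty of sample points with probability at least $c$. Let $N'$ be the number of empty regions. Given the data and the signs of the other regions, the signs of the empty ones remain independent and symmetric. By symmetry and Khintchine's inequality, every estimator has average risk at least

$$ch^{\beta+m}E\sqrt{N'}\ge ch^{\beta+m}\,EN'/\sqrt{N_h}\ge ch^{\beta+m/2}.$$

*The first bound in (9).* We use two priors, as in the method of fuzzy hypotheses [16]. They contain fine oscillations with the same one-point distributions but different mean squared slopes. These oscillations are hidden in a common random background with components at all dyadic scales.

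Let $t=2^{-J}$. For $0\le j\le J$, let $\mathcal D_j$ be the family of dyadic subcubes of $[0,1]^m$ of side $2^{-j}$. For $I\in\mathcal D_j$ with lower corner $x_I$, put $y_I=y_I(x)=2^j(x-x_I)$. Fix a smooth $\Psi$ that equals $1$ on $[0,1]^m$ and has compact support in $(-1,2)^m$. Fix a probability density $\pi=\pi_0^4$ on $\mathbb R^d$, with $\pi_0\ge0$ smooth and supported in the unit ball.

Take independent vectors $\xi_I$ with density $\pi$ and independent uniform angles $\vartheta_I\in[0,2\pi]$. With $\lambda_j=2^{-j(\beta-1)}(j+1)^{-2}$ and $\iota\in\{0,1\}$, define

$$g_j(x)=2^{-j}\lambda_j\sum_{I\in\mathcal D_j}\Psi(y_I)\;\xi_I\cdot(1,y_I),\qquad g_*(x)=t^\beta\sum_{I\in\mathcal D_J}\chi(y_I)\cos(\vartheta_I+\iota\,e_1\cdot y_I),$$

where $e_1$ is the first basis vector. Put $g=g_0+\dots+g_J+g_*$. This function is supported in $[-1,2]^m$. We have $\|g_j\|_\beta\le C(j+1)^{-2}$ and $\|g_*\|_\beta\le C$, so $\|g\|_\beta\le C$. There is also a constant $A$ such that

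$$\Big|g-\sum_{i<j}g_i\Big|\le A2^{-j\beta},\qquad0\le j\le J. \tag{10}$$

Take $k$ independent uniform points $(x_i,s_i)$ of $[-1,2]^m\times[-A,A]$, with labels $\mathbb I_{\{s_i\le g(x_i)\}}$. Let $P_\iota^k$ be the joint law of points and labels, averaged over $g$. Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The key estimate is Statement 5, and the two statements before it are used in its proof.

STATEMENT 3. *Let $Q_0,Q_1$ be laws of a vector $(Y_1,Y_2)$ that have the same one-dimensional marginals and are both supported in $\{|Y_1-Y_2|\le D\}$. For $s\in\mathbb R^2$, let $Q_\iota^s$ be the law of $(\mathbb I_{\{s_1\le Y_1\}},\mathbb I_{\{s_2\le Y_2\}})$ under $Q_\iota$. Then*

$$\int_{\mathbb R^2}H^2(Q_0^s,Q_1^s)\,ds\le8D^2H^2(Q_0,Q_1).$$

STATEMENT 4. *Let $\xi$ have density $\pi$, and let $\zeta$ be independent of $\xi$, with $E\zeta=0$ and $\|\zeta\|\le a$. The squared Hellinger distance between the laws of $\xi+\zeta$ and $\xi$ is at most $C\min(1,a^4)$.*

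STATEMENT 5. *If $\beta<m+2$, then $H^2(P_0^k,P_1^k)\le Ck^4t^{4\beta+m-2}$.*

PROOF OF STATEMENT 3. If $|s_1-s_2|>D$, one of the four outcomes is impossible under both laws. The marginals then force $Q_0^s=Q_1^s$.

Suppose that $|s_1-s_2|\le D$. The outcome is $(1,1)$ on $\{Y_1>s_1+2D\}$ and $(0,0)$ on $\{Y_1<s_1-2D\}$. Each of these events has the same probability under both laws. Collapsing each of them to a point, the data processing inequality gives

$$H^2(Q_0^s,Q_1^s)\le\int_{\{|Y_1-s_1|\le2D\}}\big(\sqrt{dQ_0}-\sqrt{dQ_1}\big)^2.$$

Integrate over $\{|s_1-s_2|\le D\}$ and apply Fubini's theorem. $\square$

PROOF OF STATEMENT 4. We may assume that $a\le1$. For fixed $y$, the variable $X=\pi_0(y-\zeta)-\pi_0(y)$ satisfies $|X|\le Ca$ and $|EX|\le Ca^2$. Expanding the fourth power, the density $\pi'(y)=E(\pi_0(y)+X)^4$ of $\xi+\zeta$ satisfies

$$|\pi'-\pi|\le C(\pi_0^2a^2+a^4).$$

Where $\pi_0\ge a$, use $|\sqrt{\pi'}-\sqrt\pi|\le|\pi'-\pi|/\pi_0^2$. Elsewhere, use $|\sqrt{\pi'}-\sqrt\pi|\le|\pi'-\pi|^{1/2}$. In both cases the bound is $Ca^2$, and both densities vanish outside $B(0,2)$. $\square$

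PROOF OF STATEMENT 5. Fix the points. Give each cube of $\mathcal D_J$ its own value of $\iota$, and switch these values from $0$ to $1$ one at a time, in a fixed order. Let $H_I$ be the Hellinger distance between the laws of the labels before and after the switch at $I$.

The law of $g_*(x)$ at a single point does not depend on $\iota$. So $H_I=0$ unless $I$ contains at least two of the $x_i$, and at most $k$ of the $H_I$ are nonzero. By the triangle and Cauchy–Schwarz inequalities,

$$H^2(P_0^k,P_1^k)\le k\sum_{I\in\mathcal D_J}EH_I^2,$$

where the expectation is over the points. There are $t^{-m}$ cubes, so it is enough to prove that

$$EH_I^2\le Ck^3t^{4\beta+2m-2}. \tag{11}$$

Let $I_j\in\mathcal D_j$ be the cube containing $I$, let $3I_j$ be its concentric triple, and put

$$B_j=\Big\{(x,s):x\in3I_j,\ \Big|s-\sum_{i<j}g_i(x)\Big|\le A2^{-j\beta}\Big\}.$$

Then $B_0$ is the whole sampling box and $\mu(B_j)\le C2^{-j(m+\beta)}$. Let $\tau$ be the first $j\le J$ such that $B_j$ contains at most two points, with $\tau=\infty$ if there is no such $j$.

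On $\{\tau=j\}$, reveal $\tau$ and all the random coefficients except $\xi_{I_j}$ and $\vartheta_I$. On $\{\tau=\infty\}$, reveal all of them except $\vartheta_I$. The revealed information has the same law before and after the switch. Hence $H_I^2$ is at most the expected squared Hellinger distance between the conditional laws of the labels. Given the points, the event $\{\tau=j\}$ depends only on the coefficients of levels below $j$. The hidden coefficients therefore keep their original law under this conditioning.

If $\tau=\infty$, then $B_J$ contains at least three points. Averaged over points and coefficients, this case contributes at most $Ck^3t^{3(m+\beta)}$. That is within (11), because $\beta<m+2$.

Suppose that $\tau=j$. The revealed information determines the label of every point outside $B_j$. Indeed, if $x\notin3I_j$, the hidden coefficients do not affect $g(x)$, and if $x\in3I_j$, we can use (10). The two conditional laws thus coincide unless $B_j$ contains exactly two points $(x,s)$, $(x',s')$ and $x,x'\in I$.

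In that case, subtract the revealed part of $g$ from $s$ and $s'$. The two labels then take the form considered in Statement 3, with

$$Y_1=2^{-j}\lambda_j\,\xi_{I_j}\cdot(1,y_{I_j}(x))+g_*(x)$$

and $Y_2$ defined in the same way at $x'$. The marginal laws of $Y_1$ and $Y_2$ do not depend on $\iota$. Since $\|\nabla g_*\|\le Ct^{\beta-1}$, we have $|Y_1-Y_2|\le D=Ct(\lambda_j+t^{\beta-1})$.

Interpolate $g_*$ at $x$ and $x'$ by the affine function whose gradient is parallel to $x'-x$. Its slope is at most $Ct^{\beta-1}$, and its modulus at the corner of $I_j$ is at most $C2^{-j}t^{\beta-1}$. We can therefore write it as $2^{-j}\lambda_j\,\zeta\cdot(1,y_{I_j})$ with $\|\zeta\|\le Ct^{\beta-1}/\lambda_j$. The vector $\zeta$ is independent of $\xi_{I_j}$. It is centered for both values of $\iota$, because it is linear in $(g_*(x),g_*(x'))$.

Thus $(Y_1,Y_2)$ is a fixed linear function of $\xi_{I_j}+\zeta$. By Statements 3 and 4 and the triangle inequality, the squared Hellinger distance for the two labels, integrated over $(s,s')\in\mathbb R^2$, is at most

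$$Ct^2(\lambda_j+t^{\beta-1})^2\min\big\{1,(t^{\beta-1}/\lambda_j)^4\big\}\le Ct^{4\beta-2}\lambda_j^{-2}. \tag{12}$$

If $j\ge1$, the event $\{\tau=j\}$ also requires a third point in $B_{j-1}$. Discard its other requirements, fix the coefficients and integrate over the points. There are at most $k^3$ choices of indices. The condition $x,x'\in I$ gives a factor $Ct^{2m}$, the two heights give (12), and the third point gives $C2^{-j(m+\beta)}$. For $j=0$ the same bound holds with no third point. The total contribution of finite $\tau$ is at most

$$Ck^3t^{4\beta+2m-2}\sum_{j\ge0}2^{-j(m+\beta)}\lambda_j^{-2}=Ck^3t^{4\beta+2m-2}\sum_{j\ge0}(j+1)^42^{-j(m+2-\beta)}.$$

The series converges, which proves (11). $\square$

To finish, let $G_0$ have a flat face, so that $f_0$ is constant. Place on this face $N_h\asymp h^{-m}$ disjoint cubes $x_l+h[-1,2]^m$. On the $l$th cube set $u(x)=h^\beta g^{(l)}((x-x_l)/h)$, where the $g^{(l)}$ are independent copies of $g$. Let $P_\iota$ be the resulting law of the whole sample, averaged over $u$.

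Only the points in the boxes of half-height $Ah^\beta$ over these cubes have labels that depend on $u$. Each box has volume $C/n$, so the number $k_l$ of points in it satisfies $Ek_l^4\le C$. Given the allocation of points to boxes, the data in different boxes are independent and, after rescaling, have laws $P_\iota^{k_l}$. Subadditivity of $H^2$ over products and Statement 5 give

$$H^2(P_0,P_1)\le Ch^{-m}t^{4\beta+m-2}.$$

Choose $J$ so that $t^{4\beta+m-2}$ is of order $h^m$ and this bound is at most $1/4$. Then $ht\asymp\varepsilon_n$, and the total variation distance between $P_0$ and $P_1$ is at most $1/2$.

It remains to separate the surface areas. The difference $L_0(G_u)-L_0(G_0)$ is a sum of $N_h$ independent copies of

$$h^m\int\big[\Gamma(h^{\beta-1}\nabla g)-1\big]\,dx,$$

and this variable lies in $[0,Ch^{m+2\beta-2}]$. So $\operatorname{Var}L_0(G_u)\le Ch^{m+4\beta-4}$ under either prior. For $\|y\|,\|y'\|\le Ch^{\beta-1}$,

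$$\Gamma(y+y')=\Gamma(y)+\nabla\Gamma(y)\cdot y'+\tfrac12\|y'\|^2\big(1+O(h^{2\beta-2})\big).$$

Apply this with $y=h^{\beta-1}\nabla(g-g_*)$ and $y'=h^{\beta-1}\nabla g_*$. The vector $y'$ is centered and independent of $y$, the law of $y$ does not depend on $\iota$, and

$$E_\iota\int\|\nabla g_*\|^2=\tfrac12t^{2\beta-2}\int\big(\|\nabla\chi\|^2+\iota\chi^2\big).$$

Consequently,

$$\Delta_n:=E_1L_0(G_u)-E_0L_0(G_u)=N_hh^m(ht)^{2\beta-2}\Big(\tfrac14\int\chi^2+o(1)\Big)\ge c\,\varepsilon_n^{2\beta-2}.$$

The variances divided by $\Delta_n^2$ are at most $Ch^mt^{4-4\beta}\le Ct^{m+2}$, which tends to $0$. So under each prior, $L_0(G_u)$ is within $\Delta_n/4$ of its mean with probability tending to one.

Given an estimator $\tilde L$, test $P_0$ against $P_1$ by comparing $\tilde L$ with the midpoint of the two means. The two error probabilities add up to at least $1/2$. Under one of the priors, therefore, $|\tilde L-L_0(G_u)|\ge\Delta_n/4$ with probability at least $1/4-o(1)$. This proves the first bound in (9), and with it the theorem. $\square$

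PROOF OF COROLLARY 1. If $\phi\in\Phi(2,M)$ and $\phi(z)=0$, then $\|\nabla\phi(z)\|\ge1$ and

$$|\phi(y)-\nabla\phi(z)\cdot(y-z)|\le M\|y-z\|^2/2.$$

So $\phi$ is positive in the open ball of radius $1/M$ centered at $z+\nu(z)/M$, and negative in the one centered at $z-\nu(z)/M$. Hence $\mathcal G(2,M)\subset\mathcal C(1/M)$. The lower bound follows from Theorem 1(b), with $r_0=1/M_0$.

Conversely, let $G\in\mathcal C(r)$. Its normal field is $1/r$-Lipschitz ([17], Theorem 1), and the projection onto $T$ is $2$-Lipschitz on $B(T,r/2)$ ([7], Theorem 4.8). The signed distance $d_G$, negative inside $G$, therefore has a $2/r$-Lipschitz unit gradient on that set. Take a smooth, odd, nondecreasing function $\omega$ with $\omega(s)=4s$ for $|s|\le1/4$ and $\omega(s)=3/2$ for $s\ge1/2$. Then $\omega(d_G/r)\in\Phi(2,M)$ for some $M=M(d,r)$, and Theorem 1(a) applies. For $\beta=2$ we have $\alpha=4(d+2)/((d+1)(d+5))$. $\square$
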